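\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\G{\mathbb G}
\def\H{\mathbb H}
\def\UU{\mathbb U}
\def\rQ{\mathrm Q}
\def\rR{\mathrm R}
\def\cZ{\mathcal Z}
\def\bs{\mathbf s}
\def\Ok{\Omega_*^{(k)}}
\def\Cut{\mathrm{Cut}_o}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title{A short variational answer to the Gaveau--Brockett problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Li and Zhang expressed the squared Carnot--Carath\'eodory distance $d^2$ of an arbitrary step-two group through a sequence $\Phi_0,\Phi_1,\ldots$ of finite-dimensional minimax values. Their argument rests on the small-time behavior of the heat kernel. This note gives a short and complete proof in which no heat kernel appears. We expand the control in Legendre polynomials, complete a square, and find that $\Phi_k$ is a Lipschitz envelope of $d^2$ in the vertical variable. Their theorems on the distance follow from this identity. We also obtain a necessary and sufficient condition for $d^2=\Phi_k$, and an explicit $k$, depending only on the dimensions, for which it holds.

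\medskip

\noindent{\bf Significance.}
The auxiliary variables in the Li--Zhang formula were introduced as variables of Gaussian integration. They turn out to be the first Legendre coefficients of the velocity of a horizontal curve. Once this is seen, the formula becomes an instance of the method of Lagrange multipliers, and it can be checked with linear algebra and calculus.

\section*{Introduction}

The Gaveau--Brockett problem \cite{G77,B82} asks for the Carnot--Carath\'eodory distance $d(g)$ from the identity $o$ to a point $g$ of a step-two group. For Heisenberg groups the answer is classical \cite{G77,BGG00}. Li \cite{Li20} showed that on a large class of groups, called GM-groups, $d(g)^2$ is the supremum of one concave function. This fails on the free group with three generators, which is treated in \cite{Li20,LZ21,LMZ}. For general step-two groups, Li and Zhang \cite[Theorems 2.3 and 2.4]{LZ} replaced the supremum by minimax values $\Phi_k(g)$, which increase to $d(g)^2$ and reach it after finitely many steps.

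Their proof, which is outlined in \cite{LZ}, is the only one we know of. It combines Varadhan's formula, new integral representations of the heat kernel, the positivity of a family of auxiliary oscillatory integrals, operator convexity, stationary phase and minimax theory. We use none of these. Instead we prove directly that
\[
\Phi_k(x,t)=\min_{v\in\R^m}\big\{d(x,t-v)^2+4\,\cZ_{k,1}\,|v|_*\big\},
\]
where $\cZ_{k,1}$ is the first positive zero of the Bessel function $J_{k+1/2}$ and $|\cdot|_*$ is a fixed norm on the second layer. Thus $\Phi_k$ is the least cost of a curve that is allowed to miss its target vertically, against a fine. When the fine is heavy enough, missing the target does not pay.

The tools have the following origins. The relation between L\'evy's area, Legendre polynomials and quotients of Bessel functions is due to Biane and Yor \cite{BY}; see \cite{ABBF} for a recent use on Carnot groups. The one-step identity \eqref{square} below is a form of \cite[Lemma 2.1]{LZ}. Lipschitz envelopes and exact penalties are standard in optimization \cite[Chapter 9]{RW}. The vertical estimate of Lemma \ref{loop} is, apart from its explicit constant, \cite[Corollary 3.2]{LNNR} (see also \cite[Proposition 2.2]{BHY}), and we claim no novelty for the idea of proving it by perturbing the control. All of these ingredients are proved below in the form we need. What we believe to be new is the identity above, the proof it yields, and the refinements in Theorem \ref{T3}.

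\section{Preliminaries}

We keep the notation of \cite{LZ}; in particular $\N=\{0,1,2,\ldots\}$. Fix linearly independent real skew-symmetric $q\times q$ matrices $U^{(1)},\ldots,U^{(m)}$, and write $\langle\UU a,b\rangle:=(\langle U^{(j)}a,b\rangle)_{1\le j\le m}$ for $a,b\in\R^q$. The step-two group $\G$ is $\R^q\times\R^m$ with the product
\[
(x,t)\cdot(x',t')=\big(x+x',\,t+t'+\tfrac12\langle\UU x,x'\rangle\big).
\]
Put $\widetilde U(\tau):=\sum_j\tau_jU^{(j)}$ and $U(\tau):=i\,\widetilde U(\tau)$. The operator norm $\|U(\tau)\|$ is a norm in $\tau\in\R^m$. Its closed balls and its dual norm are denoted by
\[
K_\rho:=\{\tau\in\R^m;\ \|U(\tau)\|\le\rho\},\qquad |v|_*:=\max_{\tau\in K_1}\tau\cdot v .
\]

A \emph{control} is a function $u\in L^2([0,1];\R^q)$. Set
\[
\gamma_u(r):=\int_0^ru,\qquad E(u):=\int_0^1|u|^2,\qquad T(u):=\frac12\int_0^1\langle\UU\gamma_u,u\rangle .
\]
The horizontal curve issued from $o$ with control $u$ ends at $(\gamma_u(1),T(u))$, so that
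\[
d(x,t)^2=\min\{E(u);\ \gamma_u(1)=x,\ T(u)=t\}.
\]
It is a basic fact that this minimum is finite and attained, and that $d$ is continuous on $\R^q\times\R^m$ \cite[Chapter 3]{ABB}. A minimizer will be called \emph{optimal} for $(x,t)$.

The cut locus $\Cut$ is the set of points having no neighborhood on which $d^2$ is $C^\infty$. The global reference set is
\[
\mathfrak R:=\overline{\big\{\tfrac14\nabla_t\,d(x,t)^2;\ (x,t)\notin\Cut\big\}}\subset\R^m .
\]
On every step-two group, $\Cut$ has Lebesgue measure zero \cite[Proposition 15]{R13}. We use this once, to interpret a hypothesis stated in terms of $\mathfrak R$.

For $k\in\N$, let $I_{k+1/2}$ be the modified Bessel function, and set
\[
\rQ_k(z):=\frac{I_{k+1/2}(z)}{z^{k+1/2}}=\sum_{l\ge0}\frac{2^{-k-1/2}\,(z/2)^{2l}}{l!\,\Gamma(k+l+3/2)},
\qquad \rR_k(z):=z^2\,\frac{\rQ_{k+1}(z)}{\rQ_k(z)} .
\]
We abbreviate $\cZ_{k,1}$ to $\cZ_k$. Since $\rQ_k(iy)=y^{-k-1/2}J_{k+1/2}(y)$ for $y>0$, we have $\rQ_k(iy)>0$ for $0\le y<\cZ_k$. By \cite[\S\S\,3.71, 15.22, 15.3]{W},
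\begin{equation}\label{bessel}
\rQ_k=(2k+3)\,\rQ_{k+1}+z^2\,\rQ_{k+2},\qquad \pi=\cZ_0<\cZ_1<\cdots,\qquad \cZ_k>k+\tfrac12 .
\end{equation}
The series shows that $\rQ_k/\rQ_k(0)\to1$ locally uniformly as $k\to\infty$, and that $\rQ_{k+1}(0)/\rQ_k(0)=1/(2k+3)$. Hence
\begin{equation}\label{decay}
\rQ_{k+1}/\rQ_k\longrightarrow0\quad\text{uniformly on bounded sets, as }k\to\infty .
\end{equation}

We can now recall the reference sets and functions of \cite{LZ}. Let $\Ok:=\{\tau;\ \|U(\tau)\|<\cZ_k\}$. For $g=(x,t)$, $\bs=(\bs_1,\ldots,\bs_k)\in(\R^q)^k$ and $\tau\in\Ok$, put $\bs_0:=x/\sqrt2$ and
\begin{equation}\label{phik}
\phi_k(g;\bs,\tau):=\sum_{j=0}^k2(2j+1)|\bs_j|^2+4\,\tau\cdot\Big(t+\sum_{j=1}^k\langle\UU\bs_{j-1},\bs_j\rangle\Big)+2\,\langle\rR_k(U(i\tau))\,\bs_k,\bs_k\rangle .
\end{equation}
This function is smooth in $\tau$, because the matrix $\rQ_k(U(i\tau))$ is invertible on $\Ok$. Finally,
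\[
\phi_k^*(g;\bs):=\sup_{\tau\in\Ok}\phi_k(g;\bs,\tau),\qquad \Phi_k(g):=\inf_{\bs\in(\R^q)^k}\phi_k^*(g;\bs).
\]
For $k=0$ the variable $\bs$ is absent. As $\rR_0(z)=z\coth z-1$, formula \eqref{phik} then gives Li's function $\langle U(\tau)\cot U(\tau)\,x,x\rangle+4\,t\cdot\tau$. We say that $\phi_k(g;\cdot,\cdot)$ \emph{attains its minimax} at $(\bs^*,\theta^*)\in(\R^q)^k\times\Ok$ if
\[
\Phi_k(g)=\phi_k^*(g;\bs^*)=\phi_k(g;\bs^*,\theta^*).
\]

\section{Main results and their proofs}

\subsection{A guiding example}

On the Heisenberg group $\H_3$, where $q=2$ and $m=1$, one has
\[
d(x,t)^2=\sup_{|\tau|<\pi}\big\{\tau\cot\tau\,|x|^2+4t\tau\big\}.
\]
Here $\tau$ is a Lagrange multiplier for the area constraint, and the expression in braces is the minimum of the Lagrangian. Restricting the multiplier to $|\tau|<\pi$ amounts to tolerating an error $v$ in the area at the price $4\pi|v|$. This changes nothing, because such an error can be repaired with extra energy $4\pi|v|$.

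On other groups the repair may cost more, and larger multipliers are needed. For those the Lagrangian is unbounded below, and the remedy is to freeze finitely many coefficients of the control. This suggests introducing, for $g=(x,t)\in\G$ and $\rho>0$,
\begin{align*}
L(g;u,\tau)&:=E(u)+4\,\tau\cdot\big(t-T(u)\big),\\
D_\rho(g)&:=\min_{v\in\R^m}\big\{d(x,t-v)^2+4\rho\,|v|_*\big\}.
\end{align*}
The minimum exists because $d$ is continuous, and $0\le D_\rho(g)\le d(g)^2$. As a function of $\rho\in(0,\infty)$, $D_\rho(g)$ is nondecreasing and concave, hence continuous.

\subsection{New expressions for the reference functions}

Let $P_j$ be the Legendre polynomials and put $\ell_j(r):=P_j(1-2r)$. The functions $\sqrt{2j+1}\,\ell_j$ form an orthonormal basis of $L^2(0,1)$. To a control $u$ we attach the vectors
\[
s_j=s_j(u):=\frac1{\sqrt2}\int_0^1u\,\ell_j\in\R^q\quad(j\in\N),\qquad \bs^{(k)}(u):=(s_1,\ldots,s_k).
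\]

\begin{lem}\label{legendre}
The map $u\mapsto(s_j)_{j\ge0}$ is a bijection from the controls onto the sequences with $\sum_j(2j+1)|s_j|^2<\infty$. Moreover,
\[
\gamma_u(1)=\sqrt2\,s_0,\qquad E(u)=\sum_{j\ge0}2(2j+1)|s_j|^2,\qquad T(u)=-\sum_{j\ge1}\langle\UU s_{j-1},s_j\rangle .
\]
\end{lem}

\begin{proof}
We have $u=\sqrt2\sum_j(2j+1)s_j\ell_j$ in $L^2$ and $\ell_0=1$, so only the last formula needs proof. The identities $(2j+1)P_j=P_{j+1}'-P_{j-1}'$ and $P_j(1)=1$ give
\[
(2j+1)\int_0^r\ell_j=\tfrac12\big(\ell_{j-1}(r)-\ell_{j+1}(r)\big),\qquad j\ge1 .
\]
This also holds for $j=0$ if we put $\ell_{-1}:=\ell_0$. Hence $\gamma_u=\frac1{\sqrt2}\sum_{j\ge0}s_j(\ell_{j-1}-\ell_{j+1})$, with uniform convergence. With $s_{-1}:=s_0$, we get
\[
T(u)=\frac12\sum_{j\ge0}\langle\UU s_j,\,s_{j-1}-s_{j+1}\rangle ,
\]
and skew-symmetry finishes the proof.
\end{proof}

So the first two terms of \eqref{phik} form a partial sum of the Lagrangian. The third term is the least possible value of the remainder:

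\begin{lem}\label{partial}
For $g=(x,t)\in\G$, $k\in\N$, $\bs\in(\R^q)^k$ and $\tau\in\Ok$,
\[
\phi_k(g;\bs,\tau)=\min\big\{L(g;u,\tau);\ \gamma_u(1)=x,\ \bs^{(k)}(u)=\bs\big\}.
\]
\end{lem}

\begin{proof}
Put $A:=\widetilde U(\tau)$, so that $U(i\tau)=-A$. The matrix $A^2$ is real symmetric, and its eigenvalues have the form $-y^2$ with $0\le y<\cZ_k$. The functions $\rQ_j$ are even. Therefore, for $j\ge k$, the matrix $B_j:=\rQ_{j+1}(A)\,\rQ_j(A)^{-1}$ is real symmetric, is positive definite, and commutes with $A$. By \eqref{bessel} and \eqref{decay},
\[
\rR_j(U(i\tau))=A^2B_j,\qquad B_j^{-1}=(2j+3)\,\mathbb I_q+A^2B_{j+1},\qquad B_j\to0 .
\]
Take $u$ with $\gamma_u(1)=x$ and $\bs^{(k)}(u)=\bs$. For $j\ge k$, let $F_j:=\phi_j(g;\bs^{(j)}(u),\tau)$. Since $\langle A^2B_js_j,s_j\rangle=-\langle B_jAs_j,As_j\rangle$, definition \eqref{phik} gives
\begin{equation}\label{square}
\begin{aligned}
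F_{j+1}-F_j&=2\langle B_j^{-1}s_{j+1},s_{j+1}\rangle+4\langle As_j,s_{j+1}\rangle+2\langle B_jAs_j,As_j\rangle\\
&=2\,\big|B_j^{-1/2}(s_{j+1}+B_jAs_j)\big|^2 .
\end{aligned}
\end{equation}
By Lemma \ref{legendre}, $F_j\to L(g;u,\tau)$ as $j\to\infty$. Hence $L(g;u,\tau)\ge F_k=\phi_k(g;\bs,\tau)$, with equality if $s_{j+1}=-B_jAs_j$ for all $j\ge k$. Since $B_j\to0$, the sequence defined by this recursion decays geometrically. It therefore comes from a control.
\end{proof}

\subsection{Description of the squared distance}

Everything will follow from the next identity.

\begin{theo}\label{T1}
For all $k\in\N$ and $g\in\G$, we have $\Phi_k(g)=D_{\cZ_k}(g)$.
\end{theo}

Its first consequence is \cite[Theorem 2.3]{LZ}, which we state with the original labels.

\begin{theo}[Li--Zhang]\label{T2}
The following hold for all $k\in\N$ and $g\in\G$.
\begin{itemize}
\item[]{\rm(P4')} $\Phi_k(g)\le d(g)^2$.
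\item[]{\rm(P6'a)} If $\phi_k(g;\cdot,\cdot)$ attains its minimax, then $\Phi_k(g)=d(g)^2$.
\item[]{\rm(P6'b)} $\Phi_k(g)\le\Phi_{k+1}(g)$.
\item[]{\rm(P6'c)} If $\Phi_k(g)=\Phi_{k+1}(g)$, then both are equal to $d(g)^2$, and $\phi_{k+1}(g;\cdot,\cdot)$ attains its minimax at a point of $(\R^q)^{k+1}\times\overline{\Ok}$.
\end{itemize}
\end{theo}

The algorithm of \cite{LZ} tries $k=0,1,2,\ldots$ and stops as soon as the minimax is attained. Its finiteness rests on \cite[Theorem 2.4]{LZ}, according to which $d^2=\Phi_k$ on $\G$ if $k\ge1$ and $\mathfrak R\subset\Ok$. Part (i) of our last theorem contains this statement. Set
\[
n:=\min\{q-1,\ \lfloor m/2\rfloor+1\}.
\]

\begin{theo}\label{T3}
Let $k\in\N$.
\begin{itemize}
\item[\rm(i)] The identity $d^2=\Phi_k$ holds on all of $\G$ if and only if $\mathfrak R\subset\overline{\Ok}$.
\item[\rm(ii)] We have $\mathfrak R\subset K_{n\pi}$, and $d^2=\Phi_k$ on $\G$ whenever $\cZ_k\ge n\pi$.
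\item[\rm(iii)] If $\cZ_k>n\pi$, then $\phi_k(g;\cdot,\cdot)$ attains its minimax for every $g$. In particular, the algorithm stops at some $k\le\lceil n\pi\rceil$.
\end{itemize}
\end{theo}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{prop}\label{key}
Let $g=(x,t)\in\G$, $k\in\N$ and $\bs\in(\R^q)^k$.
\begin{itemize}
\item[\rm(a)] If $\gamma_u(1)=x$, then $\phi_k^*(g;\bs^{(k)}(u))\le E(u)+4\cZ_k\,|t-T(u)|_*$.
\item[\rm(b)] If $\theta\in\Ok$ and $v:=\frac14\nabla_\theta\,\phi_k(g;\bs,\theta)$, then $d(x,t-v)^2+4\,\theta\cdot v\le\phi_k(g;\bs,\theta)$.
\item[\rm(c)] If $0<\rho<\cZ_k$, then $D_\rho(g)\le\max_{\tau\in K_\rho}\phi_k(g;\bs,\tau)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By Lemma \ref{partial}, $\phi_k(g;\bs^{(k)}(u),\tau)\le L(g;u,\tau)$. Take the supremum over $\tau\in\Ok$.

(b) Let $u$ realize the minimum in Lemma \ref{partial} for $\tau=\theta$. The smooth function $L(g;u,\cdot)-\phi_k(g;\bs,\cdot)$ is nonnegative on the open set $\Ok$ and vanishes at $\theta$. Its gradient at $\theta$ is thus zero, that is, $t-T(u)=v$. So the curve with control $u$ ends at $(x,t-v)$, and
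\[
\phi_k(g;\bs,\theta)=E(u)+4\,\theta\cdot v\ge d(x,t-v)^2+4\,\theta\cdot v .
\]

(c) Let $\theta$ maximize $\phi_k(g;\bs,\cdot)$ on the compact convex set $K_\rho\subset\Ok$, and let $v$ be as in (b). The first-order condition says that $(\tau-\theta)\cdot v\le0$ for all $\tau\in K_\rho$. Hence $\theta\cdot v=\rho\,|v|_*$, and (b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For any $v\in\R^m$, apply (a) to a control that is optimal for $(x,t-v)$. This gives $\Phi_k(g)\le D_{\cZ_k}(g)$. By (c), $D_\rho(g)\le\Phi_k(g)$ for all $0<\rho<\cZ_k$, and we let $\rho\uparrow\cZ_k$.
\end{proof}

The same inequalities give a criterion for the minimax to be attained:
\begin{equation}\label{attain}
\begin{gathered}
\text{if $0<\rho<\cZ_k$ and $D_\rho(g)=d(g)^2$, then}\\
\text{$\phi_k(g;\cdot,\cdot)$ attains its minimax at a point of $(\R^q)^k\times K_\rho$.}
\end{gathered}
\end{equation}
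Indeed, let $u$ be optimal for $g$, let $\bs^*:=\bs^{(k)}(u)$, and let $\theta^*$ maximize $\phi_k(g;\bs^*,\cdot)$ on $K_\rho$. By (c) and (a), both $\phi_k(g;\bs^*,\theta^*)$ and $\Phi_k(g)$ lie between $D_\rho(g)$ and $\phi_k^*(g;\bs^*)\le d(g)^2$. So all these numbers are equal.

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1}, (P4') and (P6'b) are the inequalities $D_{\cZ_k}\le d^2$ and $D_{\cZ_k}\le D_{\cZ_{k+1}}$.

In (P6'a), $\theta^*$ maximizes $\phi_k(g;\bs^*,\cdot)$ on an open set. So (b) applies with $v=0$ and gives $d(g)^2\le\Phi_k(g)$. The reverse inequality is (P4').

For (P6'c), let $v$ realize the minimum defining $D_{\cZ_{k+1}}(g)$. Then
\[
\Phi_k(g)\le d(x,t-v)^2+4\cZ_k|v|_*=\Phi_{k+1}(g)-4(\cZ_{k+1}-\cZ_k)\,|v|_* .
\]
The hypothesis forces $v=0$, whence $d(g)^2=\Phi_{k+1}(g)=\Phi_k(g)=D_{\cZ_k}(g)$. Now apply \eqref{attain} with $k+1$ in place of $k$ and with $\rho=\cZ_k$.
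\end{proof}

\subsection{Proof of Theorem \ref{T3}}

It remains to estimate the cost of repairing a vertical error.

\begin{lem}\label{loop}
For all $(x,t)\in\G$ and $v\in\R^m$, we have $d(x,t+v)^2\le d(x,t)^2+4n\pi\,|v|_*$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the compact set of vectors $\langle\UU e,f\rangle$ with $e,f\in\R^q$ orthonormal. Since $\widetilde U(\tau)e\perp e$, we have $\max_{\sigma\in\Sigma}\tau\cdot\sigma=\|U(\tau)\|$. So the convex hull of $\Sigma$ and the closed unit ball of $|\cdot|_*$ have the same support function, and they coincide. Thus $v$ is a finite sum $\sum_j\varepsilon_j\sigma_j$ with $\sigma_j\in\Sigma$, $\varepsilon_j>0$ and $\sum_j\varepsilon_j=|v|_*$. It is therefore enough to prove that
\[
d(x,t+\varepsilon\sigma)^2\le d(x,t)^2+4n\pi\varepsilon\qquad\text{for }\sigma=\langle\UU e,f\rangle\in\Sigma,\ \varepsilon>0 .
\]

Identify the plane $\Pi$ spanned by $e,f$ with $\C$, by $e=1$ and $f=i$. Then $\langle\UU a,b\rangle=\mathrm{Im}(\bar ab)\,\sigma$ for $a,b\in\Pi$. The controls $w(r)=\sum_{l=1}^nc_l\exp(2\pi ilr)$ with $c_l\in\C$ form a real vector space of dimension $2n$, and they satisfy
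\[
\gamma_w(1)=0,\qquad E(w)=\sum_{l=1}^n|c_l|^2,\qquad T(w)=\Big(\sum_{l=1}^n\frac{|c_l|^2}{4\pi l}\Big)\sigma .
\]
Let $u$ be optimal for $(x,t)$. An integration by parts gives
\[
T(u+w)=t+T(w)+\Lambda(w),\qquad \Lambda(w):=\int_0^1\langle\UU\gamma_u,w\rangle .
\]
The linear map $\Lambda$ takes its values in the span of $\sigma$ and of the vectors $\langle\UU a,e\rangle$, $\langle\UU a,f\rangle$ with $a\perp\Pi$. This span has dimension at most $\min\{m,2q-3\}<2n$. Hence $\Lambda(w)=0$ for some $w\ne0$.

Rescale $w$ so that $\sum_l|c_l|^2/l=4\pi\varepsilon$, and choose its sign so that $\int_0^1\langle u,w\rangle\le0$. The curve with control $u+w$ then ends at $(x,t+\varepsilon\sigma)$, and
\[
E(u+w)\le E(u)+E(w)\le d(x,t)^2+4n\pi\varepsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\rho>0$. By the definition of $D_\rho$, the identity $D_\rho=d^2$ on $\G$ is equivalent to
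\begin{equation}\label{lip}
d(x,t+v)^2\le d(x,t)^2+4\rho\,|v|_*\qquad\text{for all }x,t,v .
\end{equation}
Differentiating at the points outside $\Cut$, we see that \eqref{lip} implies $\mathfrak R\subset K_\rho$.

By Lemma \ref{loop}, \eqref{lip} holds for every $\rho\ge n\pi$. Together with Theorem \ref{T1}, this proves (ii). Part (iii) follows from \eqref{attain} with $\rho=n\pi$, and from $\cZ_k>k$.

For (i), since $\overline{\Ok}=K_{\cZ_k}$ and $\Phi_k=D_{\cZ_k}$, it remains to show that $\mathfrak R\subset K_\rho$ implies \eqref{lip}. Fix $v$. As $\Cut$ is a null set, Fubini's theorem shows that, for almost every $(x,t)$, we have $(x,t+rv)\notin\Cut$ for almost every $r\in[0,1]$. For such $(x,t)$, consider the function $r\mapsto d(x,t+rv)^2$. It is Lipschitz by Lemma \ref{loop}. Its derivative is almost everywhere of the form $4\,\theta\cdot v$ with $\theta\in\mathfrak R$, hence at most $4\rho|v|_*$. Integration gives \eqref{lip} for almost every $(x,t)$, and continuity of $d$ gives it for all $(x,t)$.
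\end{proof}

\section{Other related results}

\subsection{The case $k=0$}

Lemma \ref{partial} exhibits $\phi_k(g;\bs,\cdot)$ as a minimum of affine functions. It is therefore concave, a fact obtained in \cite{Li20,LZ} from operator convexity. By \cite{Li20,LZ21}, the GM-groups are the groups on which $d^2=\Phi_0$. Theorem \ref{T3}(i) identifies them as those for which $\mathfrak R\subset K_\pi$. When $m=1$ we have $n=1$, and Theorem \ref{T3}(ii) recovers the formula for $\H_3$ quoted above.

\subsection{The size of $n$ on free groups}

Consider the free step-two group with $q$ generators, and let $(e_j)$ be an orthonormal basis of $\R^q$. Brockett's formula (see \cite{B82,RS}) states that $d(0,t)^2=4\pi\sum_jj\,\alpha_j$ when $t=\sum_j\alpha_j\langle\UU e_{2j-1},e_{2j}\rangle$ with $\alpha_1\ge\cdots\ge\alpha_{\lfloor q/2\rfloor}\ge0$. Varying the last coefficient shows that \eqref{lip} requires $\rho\ge\lfloor q/2\rfloor\pi$. On these groups the threshold $n\pi\le(q-1)\pi$ is thus optimal up to a factor $2$. In particular, no single $k$ serves for all step-two groups.

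\subsection{The heat kernel and the cut locus}

The paper \cite{LZ} also contains results on the heat kernel, on the cut locus and on the Riemannian analogues. They are neither used nor reproved here, and our argument says nothing about the heat kernel asymptotics studied in \cite{LMZ}.

\end{document}
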